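\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[satz]{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\K}{\mathrm K}
\newcommand{\Ktop}{\mathrm K^{\mathrm{top}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\ee}{\mathbf e}
\allowdisplaybreaks

\title[$\K$-theory and homotopies of twists]{$\K$-theory and homotopies of twists: locally compact groupoids and a counterexample}
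\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L80, 46L55, 22A22, 20F06}
\keywords{Twisted groupoid $\mathrm C^*$-algebra, K-theory, Baum--Connes conjecture}

\begin{document}

\begin{abstract}
We show that a homotopy of twists induces an isomorphism between the $\K$-theory groups of the reduced twisted $\mathrm C^*$-algebras for every second countable locally compact Hausdorff groupoid with Haar system that satisfies the Baum--Connes conjecture with coefficients. We then show that the last hypothesis cannot be removed. There is a finitely presented group with a one-parameter group of $2$-cocycles along which both $\K_0$ and $\K_1$ take continuum many isomorphism types on every open interval.
\end{abstract}

\maketitle

\section{Introduction}

Twisting the convolution product of a groupoid can change its $\mathrm C^*$-algebra drastically. The rotation algebras, which are the twisted group algebras of $\ZZ^2$, include both $C(\TT^2)$ and uncountably many non-isomorphic simple algebras. Their $\K$-theory groups nevertheless agree, and the reason is that the twists are homotopic. Gillaspy \cite{Gil1} asked for which locally compact Hausdorff groupoids homotopic twists lead to isomorphic $\K$-theory. B\"onicke \cite{Bon} proved that this is the case for second countable ample groupoids satisfying the Baum--Connes conjecture with coefficients.

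This article examines the two main hypotheses of B\"onicke's theorem. Ampleness can be dropped, and the groupoid need not even be \'etale.

\begin{thmx}\label{A}(see Theorem \ref{Thm:Positive})
Let $G$ be a second countable locally compact Hausdorff groupoid with a Haar system and let $\Sigma$ be a twist over $G\times[0,1]$. If $G$ satisfies the Baum--Connes conjecture with coefficients, then for every $t\in[0,1]$ evaluation at $t$ induces an isomorphism
$$(q_t)_*:\K_*(C_r^*(G\times[0,1];\Sigma))\rightarrow\K_*(C_r^*(G;\Sigma_t)).$$
\end{thmx}

The Baum--Connes hypothesis, on the other hand, cannot be dropped, even for discrete groups.

\begin{thmx}\label{B}(see Section \ref{Sec:FP})
There are a finitely presented group $G$ and a $2$-cocycle $c\in Z^2(G,\ZZ)$ with the following property. For $i=0,1$ and every non-empty open interval $I\subseteq\RR$, the abelian groups
$$\K_i(C_r^*(G,e^{2\pi\mathrm i tc})),\qquad t\in I,$$
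fall into $2^{\aleph_0}$ isomorphism classes.
\end{thmx}

Let us comment on these statements. By Tu's theorem \cite{Tu2}, Theorem \ref{A} applies to all amenable groupoids as above, for example to Hausdorff holonomy groupoids of amenable foliations. A countable discrete group is a second countable ample groupoid, and all the cocycles in Theorem \ref{B} are homotopic to the trivial one. Hence the unconditional version of B\"onicke's theorem is false. Not only does evaluation fail to induce an isomorphism: there is no isomorphism at all. Our group has torsion and is not exact, and we do not know whether there are torsion-free or exact examples.

Theorem \ref{A} was proved for groups by Echterhoff, L\"uck, Phillips and Walters \cite{ELPW}. Gillaspy treated transformation groups, higher-rank graphs and certain group bundles \cite{Gil1,Gil2,Gil3}. The most general earlier result we know is that of B\"onicke and Proietti \cite[Theorem~4.6]{BP} for \'etale groupoids. The proofs in \cite{ELPW,Gil1,Bon,BP} use a Going-Down principle. We keep their reduction to topological $\K$-theory by stabilisation, but then argue directly: a homotopy of twists becomes constant on any proper $G$-space, and a twist can be moved from one variable of $\KK^G$ to the other.

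Theorem \ref{B} is indebted to the recent counterexamples to the Baum--Connes conjecture without coefficients. Going beyond the examples with coefficients of Higson, Lafforgue and Skandalis \cite{HLS}, the preprint \cite{OAI1} constructs a projection of irrational trace in a reduced group $\mathrm C^*$-algebra; see also \cite{Yu}. It does so by imposing linear codes on the expanders in one of Osajda's groups \cite{Osa}, and this mechanism underlies Section \ref{Sec:Projections}. We need a twisted version with additional central coordinates, which we prove in full. Our proof rests on a decomposition of the Cayley graph into a tree and disjoint parts of relators; a decomposition of a similar kind is used in \cite{OAI2}. That preprint produces a subgroup $\ZZ^2$ whose Bott class dies in the reduced $\mathrm C^*$-algebra of the ambient group, although its orientation class extends. Since the Bott class acquires non-zero trace under twisting, one can deduce that $(q_0)_*$ may have a kernel. This does not distinguish the isomorphism types of the $\K$-theory groups, and we are not aware of an earlier example of homotopic twists for which they differ.

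The difficulty is that the $\K$-theory groups in Theorem \ref{B} cannot be computed by the assembly map. We avoid computing them. Instead we let the digits of $t$ switch the individual expanders on and off, and obtain a $\K$-theory class whose set of prime divisors records these digits. A countable abelian group can only record countably many sets in this way.

Section \ref{Sec:Prelim} collects the results that we quote, and Section \ref{Sec:Homotopies} contains the proof of Theorem \ref{A}. In Section \ref{Sec:Projections} we construct projections depending on the digits of $t$. In Section \ref{Sec:Div} we turn them into classes with prescribed divisibility for a countable group, and in Section \ref{Sec:FP} we pass to a finitely presented group.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Twists and topological $\K$-theory}
All groupoids are second countable, locally compact and Hausdorff, and carry a Haar system $(\lambda^u)_u$. We write $d$ and $r$ for the domain and range maps. A \textit{twist} over $G$ is a central extension $G^{(0)}\times\TT\to\Sigma\stackrel{j}{\to}G$ of locally compact Hausdorff groupoids. It is in particular a principal $\TT$-bundle, locally trivial by Gleason's theorem. The algebra $C_r^*(G;\Sigma)$ is the reduced $\mathrm C^*$-algebra of the associated Fell line bundle. A \textit{homotopy of twists} is a twist $\Sigma$ over $G\times[0,1]$. Its restriction to $G\times\{t\}$ is denoted by $\Sigma_t$, and $q_t$ is given by restriction of sections.

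We use Le Gall's equivariant $\KK$-theory \cite{LeGall}. For a separable $G$-algebra $A$ one has
$$\Ktop_*(G;A)=\varinjlim_Y\KK_*^G(C_0(Y),A),$$
where $Y$ runs through the $G$-compact subspaces of the universal proper $G$-space \cite{Tu1}. For such $Y$ the proper groupoid $H=G\ltimes Y$ has a \textit{cut-off function}, that is, a function $\varphi\in C_c(Y)$ with $\int\varphi(d(h))\,d\lambda^y(h)=1$ for all $y\in Y$. The Baum--Connes conjecture with coefficients asserts that the natural assembly map $\Ktop_*(G;A)\to\K_*(A\rtimes_rG)$ is bijective for all $A$.

\subsection{Twisted group algebras}
Let $G$ be a countable group with a normalised cocycle $c\in Z^2(G,\ZZ)$. We put
$$\omega_t=e^{2\pi\mathrm itc},\qquad A_t(G)=C_r^*(G,\omega_t),$$
and write $u_g$ for the canonical unitaries. Replacing $c$ by a cohomologous cocycle only rescales the $u_g$. Groups mapping to $G$ are equipped with the pull-back of $c$. We need the following facts.

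\begin{enumerate}
\item[(K1)] An extension of a torsion-free hyperbolic group by a countable abelian group satisfies the Baum--Connes conjecture with coefficients. This follows from \cite{Laf,HK} and the permanence under extensions proved in \cite{CE}.
\item[(K2)] If all finite subgroups of $G$ are $2$-groups, then the canonical trace takes values in $\ZZ[1/2]$ on the image of the assembly map in $\K_0(C_r^*(G))$ \cite[Theorem~0.3]{Luck}.
\item[(K3)] If $G$ is an amalgamated product or an HNN extension, with vertex groups $G_v$ and edge group $E$, then there is a six-term exact sequence containing
$$\K_1(A_t(E))\to\bigoplus_v\K_1(A_t(G_v))\to\K_1(A_t(G))\to\K_0(A_t(E)).$$
The first map is the difference of the maps induced by the two embeddings of $E$, and the second is induced by the inclusions. This is Pimsner's theorem \cite{Pim}, applied to the action on the compact operators that stabilises $\omega_t$.
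\item[(K4)] For a countable free group $F$ we have $\K_0(C_r^*(F))=\ZZ[1]$, and $\K_1(C_r^*(F))$ is free abelian \cite{PV}. An amalgamated product $L$ of two countable free groups is $\K$-amenable \cite{Pim}. Hence some class in $\KK(C_r^*(L),\CC)$ sends $[1]$ to $1$ \cite{Cuntz}.
\end{enumerate}

\subsection{Graphical small cancellation}\label{Sec:SC}
Put $\Delta=1010$, so that $\Delta-1$ is a prime congruent to $1$ modulo $4$ and $2\sqrt\Delta<64$. Lubotzky, Phillips and Sarnak \cite{LPS} construct a computable sequence $(\Theta_n)_{n\ge1}$ of finite connected non-bipartite $\Delta$-regular graphs with the following properties. The girths $g_n$ tend to infinity, the ratios $\operatorname{diam}(\Theta_n)/g_n$ are bounded, and every adjacency eigenvalue other than the simple eigenvalue $\Delta$ has modulus at most $2\sqrt{\Delta-1}$. We may assume $g_n\ge24$ and $g_{n+1}\ge g_n+12$.

By \cite[Theorem~2.7 and Remark~2.8]{Osa} there are a finite set $S$ and a computable labelling of the oriented edges by $S^{\pm1}$, with reversal corresponding to inversion, such that:
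\begin{itemize}
\item the edges leaving a vertex have distinct labels;
\item the label of a non-backtracking path of length at least $g_n/12$ in $\Theta_n$ occurs on no other path in $\bigsqcup_m\Theta_m$.
\end{itemize}
These properties pass to subsequences. Let $N_k$ be the normal closure in the free group $F(S)$ of the labels of closed paths in $\Theta_1,\dots,\Theta_k$, and put
$$N=\bigcup_kN_k,\qquad\Gamma_k=F(S)/N_k,\qquad\Gamma=F(S)/N.$$
Fix a base vertex in each $\Theta_n$. For $g\in\Gamma$, the label-preserving map $\Theta_n\to\Cay(\Gamma,S)$ that sends the base vertex to $g$ is called the \textit{copy of type $n$ at $g$}. The following facts are standard; see also \cite{Oll}.

\begin{enumerate}
\item[(S1)] The presentations of $\Gamma$ and $\Gamma_k$ whose relators are read on free bases of the groups $\pi_1(\Theta_n)$ are aspherical. Each $\Gamma_k$ is torsion-free and hyperbolic \cite[Theorems~2.18 and~3.1]{Gruber}.
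\item[(S2)] Every copy is an isometric embedding with convex image \cite[Lemma~2.15]{GS}. We identify a copy with its image. By the uniqueness of labels, a copy of type $n$ shares no simple path of length at least $g_n/12$ with another copy.
\item[(S3)] A simple closed path in $\Cay(\Gamma,S)$ has a subpath, not passing over its initial vertex, which is also a subpath of a simple closed path $\pi$ in some copy and has length greater than $\frac34|\pi|$.
\end{enumerate}

Statement (S3) is Greendlinger's lemma. Indeed, by \cite[Section~2]{Gruber} the path bounds a disc diagram in which each face is a simple closed path $\pi$ in a copy, and each interior arc of this face is shorter than $|\pi|/12$. By \cite[Theorem~V.4.3]{LS}, either there is only one face, or there are two faces which each have one exterior arc and at most three interior arcs. One of these two exterior arcs does not pass over the initial vertex.

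A shortest word in $N\setminus N_k$ labels a simple closed path, and it cannot contain more than half of the label of a closed path in $\Theta_1,\dots,\Theta_k$. So (S3) gives:
\begin{enumerate}
\item[(S4)] $N$ and $N_k$ contain the same words of length at most $g_{k+1}/2$. With $N_0=\{1\}$, this shows that $\Cay(\Gamma,S)$ has no loops or multiple edges.
\end{enumerate}

\section{Homotopies of twists}\label{Sec:Homotopies}

Throughout this section $I=[0,1]$. We begin with proper groupoids.

\begin{lemma}\label{Lem:Proper}
Let $H$ be a proper groupoid with a compactly supported cut-off function $\varphi$, let $\Sigma$ be a twist over $H\times I$, and let $t\in I$. Then there is an isomorphism of twists $\Sigma_t\times I\to\Sigma$ which is the identity over $t$.
\end{lemma}

\begin{proof}
Since $H$ is paracompact, there is an isomorphism of principal $\TT$-bundles $\psi:\Sigma_t\times I\to\Sigma$ which is the identity over $t$. The equation
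$$\psi_s(\sigma)\psi_s(\tau)=\omega_s(j(\sigma),j(\tau))\,\psi_s(\sigma\tau)$$
defines a continuous map $\omega:H^{(2)}\times I\to\TT$ which satisfies the cocycle identity and equals $1$ at $s=t$. Write $\omega_s=e^{2\pi\mathrm ic_s}$ with $c$ continuous and $c_t=0$. Then
$$c_s(g_1,g_2)+c_s(g_1g_2,h)=c_s(g_1,g_2h)+c_s(g_2,h),$$
because the difference of the two sides is continuous in $s$, integer valued, and zero at $s=t$. The function
$$b_s(g)=\int c_s(g,h)\varphi(d(h))\,d\lambda^{d(g)}(h)$$
is continuous on $H\times I$ by properness, and $b_t=0$. Integrating the cocycle identity over $h$ gives $c_s(g_1,g_2)=b_s(g_1)+b_s(g_2)-b_s(g_1g_2)$. Hence $(\sigma,s)\mapsto e^{-2\pi\mathrm ib_s(j(\sigma))}\psi_s(\sigma)$ is multiplicative.
\end{proof}

Next we recall the stabilisation trick \cite{vEW}. Let $\Sigma$ be a twist over a groupoid $\mathcal G$, with line bundle $L$. Let $E$ be the full Hilbert $C_0(\mathcal G^{(0)})$-module with fibres $E_u=L^2(\mathcal G^u,\lambda^u;\overline L)$. For a unit vector $l\in L_g$, left multiplication by $\overline l$ is a unitary $\rho(l):E_{d(g)}\to E_{r(g)}$, and $\rho(zl)=\overline z\rho(l)$ for $z\in\TT$. Thus $\operatorname{Ad}\rho$ makes $D=\mathcal K(E)$ a $\mathcal G$-algebra. Let $E'$ and $D'$ be defined in the same way with $L$ in place of $\overline L$. The scalars cancel on $E\otimes E'$, which is therefore a full $\mathcal G$-equivariant Hilbert module. Consequently
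\begin{equation}\label{Eq:Invertible}
D\otimes D'\ \text{ is equivariantly Morita equivalent to }\ C_0(\mathcal G^{(0)}),
\end{equation}
where tensor products are taken over the unit space. These constructions commute with restriction to closed invariant subsets and with pull-back to a transformation groupoid $\mathcal G\ltimes Y$.

Now let $\mathcal G=G\times I$, and let $D_t$ and $D_t'$ be the $G$-algebras belonging to $\Sigma_t$. Forgetting the $C(I)$-structure turns $D$ into a $G$-algebra, and evaluation $\Phi_t:D\to D_t$ is $G$-equivariant.

\begin{lemma}\label{Lem:Stab}
There are isomorphisms $\K_*(D\rtimes_rG)\cong\K_*(C_r^*(G\times I;\Sigma))$ and $\K_*(D_t\rtimes_rG)\cong\K_*(C_r^*(G;\Sigma_t))$ that identify $(\Phi_t\rtimes G)_*$ with $(q_t)_*$.
\end{lemma}

\begin{proof}
Consider the Fell bundle over $\mathcal G$ with fibres
$$\mathcal K(E_{d(g)}\oplus\CC,E_{r(g)}\oplus\CC)\otimes L_g.$$
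Its reduced $\mathrm C^*$-algebra has two complementary full corners (compare \cite{SW}). One is $C_r^*(\mathcal G;\Sigma)$. The other is identified with $D\rtimes_r\mathcal G$ by $T\otimes l\mapsto T\rho(l)^*$. Moreover $D\rtimes_r\mathcal G=D\rtimes_rG$, since both norms are the supremum over the same regular representations. The inclusions of the corners induce isomorphisms in $\K$-theory. Restriction to $G\times\{t\}$ is a $*$-homomorphism to the corresponding algebra for $\Sigma_t$, and on the two corners it is given by $q_t$ and $\Phi_t\rtimes G$.
\end{proof}

\begin{satz}\label{Thm:Positive}
For every homotopy of twists on $G$ and every $t\in I$, the map $(\Phi_t)_*:\Ktop_*(G;D)\to\Ktop_*(G;D_t)$ is an isomorphism. If $G$ satisfies the Baum--Connes conjecture with coefficients, then $(q_t)_*$ is an isomorphism.
\end{satz}

\begin{proof}
For a $G$-algebra $P$ and a $(G\times I)$-algebra $B$ we have
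\begin{equation}\label{Eq:Adj}
\KK^G_*(P,B)\cong\KK_*^{G\times I}(C(I,P),B).
\end{equation}
Indeed, $C(I)$ acts on any Hilbert $B$-module and commutes with all the data of a Kasparov cycle, so the two groups have the same cycles and homotopies. Under \eqref{Eq:Adj}, composition with the evaluation $B\to B_t$ corresponds to restriction to $G\times\{t\}$.

Let $Y$ be a $G$-compact proper $G$-space and put $Q=C_0(Y)\otimes D_t'$. The $(G\times I)$-algebra $C_0(Y\times I)\otimes D'$ is the algebra $D'$ of the pull-back of $\Sigma$ to $(G\ltimes Y)\times I$. By Lemma \ref{Lem:Proper} it is equivariantly isomorphic to $C(I,Q)$, by an isomorphism which is the identity over $t$. By \eqref{Eq:Invertible}, tensoring with $D'$ is bijective on $\KK^{G\times I}$-groups. We obtain
\begin{align*}
\KK^G_*(C_0(Y),D)&\cong\KK_*^{G\times I}(C_0(Y\times I),D)\\
&\cong\KK_*^{G\times I}(C_0(Y\times I)\otimes D',C_0(G^{(0)}\times I))\\
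&\cong\KK_*^{G\times I}(C(I,Q),C_0(G^{(0)}\times I))\\
&\cong\KK_*^G(Q,C_0(G^{(0)}\times I)).
\end{align*}
Tensoring with $D_t'$ similarly gives $\KK_*^G(C_0(Y),D_t)\cong\KK_*^G(Q,C_0(G^{(0)}))$. Each step commutes with restriction to $t$. Hence $(\Phi_t)_*$ is identified with the map induced by the evaluation $C_0(G^{(0)}\times I)\to C_0(G^{(0)})$, which is an equivariant homotopy equivalence. Passing to the limit over $Y$ proves the first assertion. The second follows from Lemma \ref{Lem:Stab} and the naturality of the assembly map.
\end{proof}

\section{Expanders and spectral projections}\label{Sec:Projections}

\subsection{The group $\Gamma$ and its cocycle}
We pass to a sparse subsequence of the labelled graphs of Section \ref{Sec:SC}. Once $\Theta_1,\dots,\Theta_k$ have been selected, let $\delta_k$ be an integer such that geodesic triangles in $\Cay(\Gamma_k,S)$ are $\delta_k$-thin. Such an integer can be computed from the presentation \cite{Pap}. Select as $\Theta_{k+1}$ the first later graph with
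\begin{equation}\label{Eq:Sparse}
g_{k+1}\ge28k^2\alpha_k,\qquad\text{where }\alpha_k=3(2|S|+1)^{\delta_k}.
\end{equation}
The resulting sequence is still computable.

Let $\varepsilon:F(S)\to\ZZ$ be the homomorphism that sends each element of $S$ to $1$. By (S1), $N/[N,N]$ is the free $\ZZ\Gamma$-module on the relators. So there is a homomorphism $\hol:N\to\ZZ$, invariant under conjugation by $F(S)$, with
$$\hol(r)=100^n\varepsilon(r)\quad\text{whenever $r$ labels a closed path in }\Theta_n.$$
Let $c\in Z^2(\Gamma,\ZZ)$ be a normalised cocycle of the central extension
$$\widetilde\Gamma=(F(S)\times\ZZ)/\{(r,-\hol(r))\mid r\in N\}.$$

For a compact $\Gamma$-space $Y$ put $B_t(Y)=C(Y)\rtimes_{r,\omega_t}\Gamma$. This algebra is generated by $C(Y)$ and a unitary representation $w\mapsto u_w$ of $F(S)$ with $u_r=e^{2\pi\mathrm it\hol(r)}$ for $r\in N$. Its regular representations $\pi_y$, $y\in Y$, form a faithful family. They act on the Hilbert space spanned by unit vectors $\ee_w$, $w\in F(S)$, where $\ee_{wr}=e^{-2\pi\mathrm it\hol(r)}\ee_w$ for $r\in N$ and vectors from different cosets of $N$ are orthogonal. Explicitly,
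\begin{equation}\label{Eq:Regular}
\pi_y(f)\ee_w=f(w^{-1}y)\ee_w,\qquad\pi_y(u_v)\ee_w=\ee_{wv^{-1}}.
\end{equation}
The same description holds for $\Gamma_k$, with $N_k$ in place of $N$.

\subsection{A spanning tree}
Fix a spanning tree $\mathcal T$ of $\Cay(\Gamma,S)$ in which the path $\gamma_v$ from $1$ to any vertex $v$ is a geodesic of the Cayley graph. We write $|R|$ for the number of vertices of a copy $R$.

\begin{defi}
A copy $R$ of type $n$ \textit{owns} the vertex $v$ if it contains a terminal segment of $\gamma_v$ of length at least $g_n/12$.
\end{defi}

\begin{lemma}\label{Lem:Owner}
\begin{enumerate}
\item Every vertex has at most one owner. If a copy $R$ contains $1$, then no other copy owns a vertex of $R$.
\item Every edge outside $\mathcal T$ lies in a copy that owns both its endpoints.
\item Every copy $R$ owns all but at most $4|R|/\Delta$ of its vertices.
\end{enumerate}
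\end{lemma}

\begin{proof}
(1) Two owners of $v$ would share the shorter of their terminal segments, contrary to (S2). If $1,v\in R$, then $\gamma_v\subseteq R$ by convexity, and (S2) applies again.

(2) Let $e$ be such an edge, with endpoints $v$ and $w$. Remove the common initial segment of $\gamma_v$ and $\gamma_w$. What remains forms, together with $e$, a simple closed path, which we start at the branching vertex. By (S3) it has a subpath $\sigma$, not passing over that vertex, that lies on a closed path $\pi$ in a copy $R$ and satisfies $|\sigma|>\frac34|\pi|$. Let $n$ be the type of $R$. The parts of $\sigma$ on $\gamma_v$ and on $\gamma_w$ are geodesic subpaths of $\pi$, so each has length at most $|\pi|/2$. Therefore each has length greater than $|\pi|/4-1\ge g_n/12$. It follows that $\sigma$ contains $e$, that both parts are terminal segments, and that $R$ owns $v$ and $w$.

(3) Call an edge of $R$ \textit{foreign} if it lies outside $\mathcal T$ and the copy given by (2) is not $R$. By (1), adjacent foreign edges belong to the same copy. A cycle of foreign edges would thus lie in $R$ and in one other copy, contrary to (S2). So the foreign edges form a forest. An edge of $R$ with an endpoint not owned by $R$ is foreign or lies in $\mathcal T$, so there are at most $2|R|$ such edges. Since $R$ is $\Delta$-regular, (3) follows.
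\end{proof}

\subsection{An algebraic action}
Let $V=\FF_2^m$, where $m\ge64$ is a multiple of $16$ so large that the $\Delta$-element subsets of $S^{\pm1}$ can be identified with at most $2^{m/2}$ non-zero vectors in $V$. We call these vectors \textit{valid}. Define $\mu_n\in V^{\Theta_n}$ by letting $\mu_n(v)$ be the set of labels of the edges leaving the vertex $v$. Further put
$$Z=\FF_2^{\NN},\qquad Z_n=\{z\in Z\mid z_1=\dots=z_{n-1}=0,\ z_n=1\}.$$
The clopen sets $Z_n$, $n\ge1$, partition $Z\setminus\{0\}$.

\begin{lemma}\label{Lem:Codes}
For every $n$ there are a linear subspace $C_n\subseteq V^{\Theta_n}$ and a linear map $\nu_n:Z\to V^{\Theta_n}$, depending only on $z_1,\dots,z_n$ and equal to $\mu_n$ on $Z_n$, such that:
\begin{enumerate}
\item if at least a quarter of the entries of $y\in\nu_n(z)+C_n$ are valid, then $y=\mu_n$ and $z\in Z_n$;
\item the support of every non-zero linear functional vanishing on $C_n$ has more than $|\Theta_n|/32$ vertices.
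\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=|\Theta_n|$, so that $q\ge n$. Choose independent uniformly random vectors $\eta_1,\dots,\eta_{n-1}$ and $y_1,\dots,y_{mq/16}$ in $V^{\Theta_n}$. Let $C_n$ be the span of the $y_i$, and let $\nu_n(z)=z_n\mu_n+\sum_{j<n}z_j\eta_j$.

Consider a vector $\nu_n(z)+\sum a_iy_i$. If all $a_i$ and all $z_j$ with $j<n$ vanish, then it equals $z_n\mu_n$ and does not violate (1). Otherwise it is uniformly distributed, and has at least $q/4$ valid entries with probability at most $2^q2^{-mq/8}$. So (1) fails with probability at most $2^{n+mq/16+q-mq/8}\le2^{-2q}$.

There are at most $2^q2^{mq/32}$ non-zero functionals supported on at most $q/32$ vertices, and each vanishes on $C_n$ with probability $2^{-mq/16}$. So (2) fails with probability at most $2^{-q}$.
\end{proof}

We fix such data, found by exhaustive search, and define
$$X=\{(x,z)\in V^\Gamma\times Z\mid x|_R\in\nu_n(z)+C_n\text{ for all $n$ and all copies $R$ of type }n\}.$$
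This is a compact metrisable abelian group of exponent $2$. The group $\Gamma$ acts on it by automorphisms, translating $x$ and fixing $z$. Hence functions on $Z$ give central elements of $B_t(X)$. A copy $R$ of type $n$ is \textit{marked} for $(x,z)$ if $x|_R=\mu_n$. By Lemma \ref{Lem:Codes}(1) this forces $z\in Z_n$, while fewer than a quarter of the vertices of an unmarked copy carry valid vectors. Let $R_n$ be the copy of type $n$ at $1$, and let
$$U_n=\{(x,z)\in X\mid R_n\text{ is marked}\}.$$

\begin{lemma}\label{Lem:Extend}
For every $z\in Z_n$ there is $x\in V^\Gamma$ with $(x,z)\in U_n$.
\end{lemma}

\begin{proof}
The space $V^\Gamma$ is the algebraic dual of $\bigoplus_\Gamma V^*$. For a copy $R\ne R_n$, let $\Psi_R$ be the space of functionals supported on $R$ that annihilate the code on $R$. Let $\Psi_{R_n}$ consist of all functionals supported on $R_n$. The conditions on $x$ prescribe its restriction to each $\Psi_R$, so it suffices to show that the sum of these spaces is direct.

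Suppose that a finite sum $\sum_R\psi_R$ with $\psi_R\in\Psi_R$ vanishes, and that not all terms are zero. Then $\psi_R\ne0$ for some $R\ne R_n$. Consider the pairs $(R,v)$ with $v\in\operatorname{supp}\psi_R$. Call such a pair good if $R=R_n$ or $R$ owns $v$, and bad otherwise. A vertex that occurs at all occurs in at least two pairs, and by Lemma \ref{Lem:Owner}(1) at most one of these is good. So there are at least as many bad pairs as good ones. But $R_n$ has no bad pairs, and every other copy $R$ with $\psi_R\ne0$ has more than $|R|/32$ pairs, of which at most $4|R|/\Delta<|R|/64$ are bad. This is a contradiction.
\end{proof}

\subsection{The projections}
Fix $k\ge0$ and $t_0\in100^{-k}\ZZ$. For a set $J\subseteq\{k+1,k+2,\dots\}$ put
\begin{equation}\label{Eq:tJ}
t_J=t_0+\frac12\sum_{n\in J}100^{-n}.
\end{equation}
For $n>k$, the number $100^nt_J$ is within $1/198$ of $\frac12+\ZZ$ if $n\in J$, and within $1/198$ of $\ZZ$ if $n\notin J$.

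\begin{prop}\label{Prop:Projection}
There is a projection $p_J\in B_{t_J}(X)$ such that for all $n>k$
$$1_{Z_n}p_J=0\ \text{ if }n\in J,\qquad 1_{Z_n}p_J\sim1_{U_n}\ \text{ if }n\notin J,$$
where $\sim$ denotes Murray--von Neumann equivalence.
\end{prop}

\begin{proof}
Let $t=t_J$. For $s\in S^{\pm1}$ let $f_s\in C(X)$ be the indicator function of the event that $x(1)$ is valid and contains $s$. Consider the self-adjoint element
$$T=\sum_{s\in S^{\pm1}}f_su_sf_{s^{-1}}\in B_t(X).$$
Fix $(x,z)\in X$. Call the edge from $g$ to $gs$ \textit{open} if $x(g)$ and $x(gs)$ are valid, $s\in x(g)$ and $s^{-1}\in x(gs)$. By \eqref{Eq:Regular}, $\pi_{(x,z)}(T)$ sends $\ee_w$ to the sum of the $\ee_{ws}$ over the open edges at $w$. It is thus the adjacency operator of the graph of open edges, with weights of modulus one. This graph has degrees at most $\Delta$, and every marked copy is one of its connected components. In particular, distinct marked copies are disjoint.

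We first bound the operator outside the marked copies. For this purpose we may replace all weights by $1$. The open edges in $\mathcal T$ contribute an operator $Q+Q^*$, where $Q$ maps a vertex to its parent if the edge between them is open, and to $0$ otherwise. Here $\norm Q\le\sqrt\Delta$. By Lemma \ref{Lem:Owner}, the other open edges form a vertex-disjoint union of subgraphs of unmarked copies $R$. Each of these subgraphs has fewer than $|R|/4$ vertices. The adjacency operator of $R$ is $\Delta$ times the projection onto the constants plus an operator of norm at most $2\sqrt\Delta$. So the subgraph contributes norm at most $\Delta/4+2\sqrt\Delta$. Altogether, the norm outside the marked copies is at most $\Delta/4+4\sqrt\Delta<400$.

Now consider a marked copy of type $n$ at the image of $w\in F(S)$, and put $\theta=100^nt$. For a vertex $v$ of $\Theta_n$, fix the label $w_v$ of a path from the base vertex to $v$. By the definition of $\hol$, in the basis $e^{2\pi\mathrm i\theta\varepsilon(w_v)}\ee_{ww_v}$ our operator is given by the matrix $\mathsf A_n(\theta)$ that has weight $e^{-2\pi\mathrm i\theta\varepsilon(s)}$ on each edge of $\Theta_n$ labelled $s$. The matrix $\mathsf A_n(0)$ is the adjacency matrix, $\mathsf A_n(\frac12)=-\mathsf A_n(0)$, and
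$$\norm{\mathsf A_n(\theta)-\mathsf A_n(\theta')}\le2\pi\Delta|\theta-\theta'|<33\quad\text{for }|\theta-\theta'|\le1/198.$$
Let $n>k$. If $n\in J$, then all eigenvalues of $\mathsf A_n(\theta)$ are below $97$. If $n\notin J$, then one simple eigenvalue exceeds $977$ and all others are below $97$.

Let $T'=(1-\sum_{n\le k}1_{Z_n})T$. Since only copies of type $n$ can be marked when $z\in Z_n$, and none when $z=0$, the spectrum of $T'$ misses the interval $(400,900)$. Hence $p_J=1_{[900,\Delta]}(T')$ belongs to $B_t(X)$, and $1_{Z_n}p_J=0$ for $n\in J$. If $n>k$ and $n\notin J$, then in each regular representation $1_{Z_n}p_J$ is the sum, over the marked copies of type $n$, of the projections onto vectors $\sum_v\eta_v\ee_{ww_v}$. Here $(\eta_v)_v$ is a unit vector that depends only on $n$ and $t$. By \eqref{Eq:Regular}, the element $y=\sum_v\eta_vu_{w_v}^*1_{U_n}$ satisfies $y^*y=1_{U_n}$ and $yy^*=1_{Z_n}p_J$.
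\end{proof}

\section{Divisibility in $\K$-theory}\label{Sec:Div}

\subsection{Indivisible classes}
We first transfer an integrality statement from the hyperbolic groups $\Gamma_k$ to $\Gamma$. The method is operator norm localisation \cite{CTWY}, used to lift operators as in \cite{WY}.

\begin{lemma}\label{Lem:Lift}
Let $Y$ be a compact $\Gamma$-space, $t\in\RR$, and $B^k=C(Y)\rtimes_{r,\omega_t}\Gamma_k$. Then there is a $*$-homomorphism $B_t(Y)\to\prod_kB^k/\bigoplus_kB^k$ that sends each $f\in C(Y)$ to the constant sequence.
\end{lemma}

\begin{proof}
Let $f=\sum_wf_wu_w$ be an element of the algebraic crossed product of $C(Y)$ by $F(S)$. Write $\norm f_k$ and $\norm f$ for its norms in $B^k$ and $B_t(Y)$. It suffices to show that $\limsup_k\norm f_k\le\norm f$. Take $k$ at least as large as the lengths of the words in $f$. Put $j=k\alpha_k$ and $\rho=2kj$. Then $b=(f^*f)^j$ only involves words of length at most $\rho$.

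Partition each annulus $\{g\in\Gamma_k\mid i\rho\le|g|<(i+1)\rho\}$ according to the point at distance $\max(i-1,0)\rho$ from $1$ on a fixed geodesic from $1$ to $g$. The $\rho$-neighbourhood $\Omega^+$ of each part $\Omega$ lies in a ball of radius $3\rho$. Each $h\in\Gamma_k$ lies in at most $\alpha_k$ of the sets $\Omega^+$. Indeed, only three annuli come within $\rho$ of $h$. If $g$ lies in the $i$-th annulus and within $\rho$ of $h$, then the Gromov product of $g$ and $h$ at $1$ is at least $(i-1)\rho$. So the point attached to $g$ is within $\delta_k$ of the corresponding point on the geodesic to $h$.

In a regular representation of $B^k$ we therefore have
$$\norm{b\xi}^2=\sum_\Omega\norm{1_\Omega b1_{\Omega^+}\xi}^2\le\alpha_k\sup_O\norm{1_Ob1_O}^2\norm\xi^2,$$
where $O$ runs through the balls of radius $3\rho$. By \eqref{Eq:Regular}, the matrix of $1_Ob1_O$ is determined by the words of length at most $7\rho$ in $N_k$ and the values of $\hol$ on them. By \eqref{Eq:Sparse} and (S4) these are also the words of that length in $N$. So the same matrix is a compression of $b$ in a regular representation of $B_t(Y)$. This gives $\norm f_k^{2j}\le\alpha_k^{1/2}\norm f^{2j}$, and $\alpha_k^{1/(4j)}\to1$.
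\end{proof}

\begin{prop}\label{Prop:Indivisible}
Let $Y$ be a closed $\Gamma$-invariant subgroup of $X$, let $U\subseteq Y$ be a coset of an open subgroup, and let $t\in\RR$. Then $[1_U]\in\K_0(B_t(Y))$ is not divisible by any odd prime.
\end{prop}

\begin{proof}
Suppose that it is divisible by the odd prime $\ell$. The algebra $\prod B^k/\bigoplus B^k$ is the inductive limit of the algebras $\prod_{k\ge n}B^k$. By Lemma \ref{Lem:Lift} and continuity of $\K_0$, the class $[1_U]$ is divisible by $\ell$ in $\K_0(B^k)$ for some $k$.

We have $B^k=A_t(\Lambda)$ with $\Lambda=\widehat Y\rtimes\Gamma_k$. This group satisfies the Baum--Connes conjecture with coefficients by (S1) and (K1). Apply Theorem \ref{A} to the homotopy $(\omega_{st})_{s\in[0,1]}$, along which $1_U$ is a constant projection. It shows that $[1_U]=\ell\eta$ for some $\eta\in\K_0(C_r^*(\Lambda))$. The finite subgroups of $\Lambda$ lie in $\widehat Y$ and are $2$-groups, so the trace of $\eta$ is in $\ZZ[1/2]$ by (K2). But the trace of $1_U$ is the Haar measure of $U$, which is a power of $2$. This is a contradiction.
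\end{proof}

\subsection{A countable group}
Let $\ell_n$ be the $n$-th odd prime, and let $z^n\in Z_n$ be the $n$-th standard basis vector. Let $\ZZ_{(\ell)}$ denote the rationals with denominator prime to $\ell$. Consider the countable additive group
$$M=\{f:Z\to\QQ\text{ locally constant}\mid f(z^n)\in\ZZ_{(\ell_n)}\text{ for all }n\}.$$
Let $P$ be the group of continuous characters $Z\to\{\pm1\}$. It is generated by the characters $b_j(z)=(-1)^{z_j}$ and acts on $M$ by multiplication. Composition with $X\to Z$ gives a homomorphism $\zeta$ from $P$ to the centre of $\widehat X\rtimes\Gamma$. With $a$ an element of order two, define
$$H=\big((\widehat X\rtimes\Gamma)\times M\times\langle a\rangle\big)\rtimes P,\qquad b\cdot(g,f,a^i)=(g\zeta(b)^i,bf,a^i).$$
We pull $c$ back along $H\to\Gamma$. Then
$$A_t(H)=\big(B_t(X)\otimes C^*(M)\otimes C^*(\langle a\rangle)\big)\rtimes_rP.$$
Let $\chi:H\to\{\pm1\}$ be the character with $\chi(a)=-1$ that is trivial on the other factors. It defines the automorphism $\widehat\chi(u_h)=\chi(h)u_h$ of $A_t(H)$. We call a $\K$-theory class $\xi$ \textit{odd} if $\widehat\chi_*\xi=-\xi$.

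\begin{satz}\label{Thm:Countable}
Let $k$, $J$ and $t_J$ be as in \eqref{Eq:tJ}. There is an odd class $\xi_J\in\K_1(A_{t_J}(H))$ such that, for all $n>k$, the class $\xi_J$ is divisible by $\ell_n$ if and only if $n\in J$.
\end{satz}

\begin{proof}
Let $t=t_J$ and $a_\pm=(1\pm u_a)/2$. For a projection $q\in B_t(X)$ and $f\in M$, consider the unitary
$$W(q,f)=1-q+q(a_+u_f+a_-u_f^*),$$
and write $[q,f]$ for its class in $\K_1(A_t(H))$. This class is the image of an external product with $[q]\in\K_0(B_t(X))$, so it is additive in $[q]$. It is also additive in $f$. It is odd, since $\widehat\chi$ exchanges $a_+$ and $a_-$. We put $\xi_J=[p_J,1]$, where $1\in M$ is the constant function.

Let $b\in P$. Conjugation by $u_b$ fixes $B_t(X)$, sends $u_f$ to $u_{bf}$, and sends $u_a$ to $u_{\zeta(b)}u_a$. If $u_{\zeta(b)}q=\pm q$, it therefore sends $W(q,f)$ to $W(q,\pm bf)$. Hence $[q,bf]=\pm[q,f]$, with the same sign. As functions on $Z$,
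$$1_{Z_n}=2^{-n}(1-b_n)\prod_{j<n}(1+b_j),$$
and the constant $2^{-n}$ belongs to $M$. Suppose that $q$ is supported on a cylinder on which $z_1,\dots,z_n$ are constant. Expanding the product, we find that $[q,1_{Z_n}]$ equals $[q,1]$ if this cylinder is $Z_n$, and equals $0$ otherwise. Cutting $p_J$ by these $2^n$ cylinders gives $[p_J,1_{Z_n}]=[1_{Z_n}p_J,1]$. The function $(1-1_{Z_n})/\ell_n$ lies in $M$, so
$$\xi_J=[1_{Z_n}p_J,1]+\ell_n\big[p_J,(1-1_{Z_n})/\ell_n\big].$$
By Proposition \ref{Prop:Projection}, the first term vanishes if $n\in J$ and equals $[1_{U_n},1]$ if $n\notin J$. It remains to show that $[1_{U_n},1]$ is not divisible by $\ell=\ell_n$.

Let $Y=\{(x,z)\in X\mid z\in\{0,z^n\}\}$ and $U=U_n\cap Y$. By Lemma \ref{Lem:Extend}, $U$ is non-empty, so it is a coset of an open subgroup of $Y$. Restricting characters from $X$ to $Y$, and evaluating elements of $M$ and $P$ at $z^n$, defines a surjection
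$$H\to H'=\big((\widehat Y\rtimes\Gamma)\times\ZZ_{(\ell)}\times\langle a\rangle\big)\rtimes\{\pm1\}.$$
Its kernel is solvable, so it induces a $*$-homomorphism
$$A_t(H)\to A_t(H')=C\rtimes_\beta\ZZ/2,\qquad C=B_t(Y)\otimes C^*(\ZZ_{(\ell)})\otimes C^*(\langle a\rangle).$$
The automorphism $\beta$ fixes $B_t(Y)$, inverts the unitaries $u_f$, and multiplies $u_a$ by the function $b_n$, which equals $-1$ on $U$. So it fixes the image of $W(1_{U_n},1)$.

Now apply the regular representation $C\rtimes_\beta\ZZ/2\to M_2(C)$, which sends $y\in C$ to $\operatorname{diag}(y,\beta(y))$, and then the character $u_a\mapsto1$. Our unitary goes to two copies of $1-1_U+1_U\otimes u_1$ over $B_t(Y)\otimes C^*(\ZZ_{(\ell)})$, where $u_1$ belongs to $1\in\ZZ_{(\ell)}$. Since $\ZZ_{(\ell)}$ is an increasing union of infinite cyclic groups,
$$\K_1\big(B_t(Y)\otimes C^*(\ZZ_{(\ell)})\big)\cong\K_1(B_t(Y))\oplus\big(\K_0(B_t(Y))\otimes\ZZ_{(\ell)}\big).$$
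The image of $[1_{U_n},1]$ is $2[1_U]\otimes1$. Tensoring with $\ZZ_{(\ell)}$ does not change an abelian group modulo $\ell$. So this element is not divisible by $\ell$, by Proposition \ref{Prop:Indivisible}.
\end{proof}

\section{Finitely presented groups}\label{Sec:FP}

We now run the classical embedding constructions of Higman--Neumann--Neumann and Higman \cite[Chapter~IV]{LS}, keeping track of the cocycle and of odd classes.

\begin{defi}
Let $G$ be a countable group with a class $c\in H^2(G,\ZZ)$ and a character $\chi:G\to\{\pm1\}$. An embedding $G\to G'$ into a countable group, together with extensions of $c$ and $\chi$, is \textit{admissible} if the following holds for all $t$ and all odd primes $\ell$: every odd class in $\K_1(A_t(G))$ that becomes divisible by $\ell$ in $\K_1(A_t(G'))$ is already divisible by $\ell$.
\end{defi}

Compositions of admissible embeddings are admissible.

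\begin{lemma}\label{Lem:Admissible}
Let $L$ be a countable free group or an amalgamated product of two such groups.
\begin{enumerate}
\item The embedding $G\to L\times G$, with $c$ and $\chi$ pulled back, is admissible.
\item Let $G'$ be a countable amalgamated product $G*_LK$ or an HNN extension of $G$ over $L$. Suppose that $c$ extends to $G'$, and that $c$ and $\chi$ are trivial on the associated subgroups of $G$. Then $G\to G'$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (K4), the map $\K_1(A_t(G))\to\K_1(C_r^*(L)\otimes A_t(G))$ is split injective.

(2) Extend $\chi$ trivially to $K$ or to the stable letter. We have $A_t(L)\cong C_r^*(L)$, and $\K_0(C_r^*(L))$ is torsion-free by (K3) and (K4). Suppose that an odd class $\xi$ maps to $\ell\eta$. Then the image of $\eta$ in $\K_0(A_t(L))$ is torsion, hence zero. By (K3) there is $\eta'\in\K_1(A_t(G))$ such that $\xi-\ell\eta'$ is a sum of classes coming from the associated subgroups. Such classes are fixed by $\widehat\chi_*$. Applying $1-\widehat\chi_*$ gives $2\xi=\ell(\eta'-\widehat\chi_*\eta')$. As $\ell$ is odd, $\xi$ is divisible by $\ell$.
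\end{proof}

\begin{prop}\label{Prop:FP}
The group $H$ has an admissible embedding into a finitely presented group.
\end{prop}

\begin{proof}
Let $\widetilde H$ be the central extension defined by $c$, with central generator $\kappa$. It is obtained by replacing $\Gamma$ by $\widetilde\Gamma$ in the definition of $H$. It has a recursive presentation on countably many generators, for the following reasons. The labelled graphs are computable, so $\widetilde\Gamma$ is recursively presented. The $\Gamma$-module $\widehat X$ is the quotient of $(\bigoplus_\Gamma V^*)\oplus P$ by the linear equations defining $X$, and these are computable from the codes. Finally, $M$, $P$ and the action of $P$ are explicitly computable. Let $h_0=1,h_1,h_2,\dots$ be a computable list of generators of the kernel of $\chi$ in $\widetilde H$.

\textit{Step 1: finite generation.} Put
$$\widetilde H_1=\big\langle\widetilde H,x,y,\tau\ \big|\ \kappa\text{ is central},\ \tau^{-1}y^{-i}xy^i\tau=h_ix^{-i}yx^i\ \ (i\ge0)\big\rangle.$$
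The group $H_1=\widetilde H_1/\langle\kappa\rangle$ is an HNN extension of $H*F(x,y)$ over a free group. The group $\widetilde H_1$ is an HNN extension of $\widetilde H*_{\langle\kappa\rangle}(\langle\kappa\rangle\times F(x,y))$ over the product of this free group with $\langle\kappa\rangle$. So $\widetilde H_1$ is a central extension of $H_1$ by $\ZZ$, and its class extends $c$. It is generated by $a,x,y,\tau$ and is recursively presented. Free groups have no second cohomology, and $\chi$ is trivial on both associated subgroups. By two applications of Lemma \ref{Lem:Admissible}(2), the embedding $H\to H_1$ is admissible.

\textit{Step 2: finite presentation.} The kernel of $\chi$ in $\widetilde H_1$ has index two. It can therefore be written as $F/N'$, with $F$ free on $f_1,\dots,f_j$ and $N'$ recursively enumerable. We have $\widetilde H_1=(F/N')\rtimes\langle a\rangle$. Hence $H_1$ is presented on $f_1,\dots,f_j,a$ by the relators in $N'$ and finitely many others.

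Let $L=F*_{N'}F$, and write $f_i'$ and $f_i''$ for the generators of the two factors. This group is finitely generated and recursively presented. By Higman's theorem \cite{Hig} it embeds into a finitely presented group $K$. Define $\phi:L\to H_1$ by $\phi(f_i')=f_i$ and $\phi(f_i'')=1$. Then $\chi\circ\phi$ is trivial. Also $\phi^*c=0$ in cohomology, because $\phi$ factors through $\widetilde H_1$. Put
$$H_2=K*_L(L\times H_1),\qquad H_3=\big\langle H_2,\sigma\ \big|\ \sigma^{-1}(l,1)\sigma=(l,\phi(l))\ \ (l\in L)\big\rangle.$$
Pull $c$ and $\chi$ back along the retraction $H_2\to H_1$. Both are trivial on the two associated copies of $L$, so $c$ extends to $H_3$ by the Mayer--Vietoris sequence. By Lemma \ref{Lem:Admissible}, all the embeddings $H_1\to L\times H_1\to H_2\to H_3$ are admissible.

The group $H_3$ is generated by $K$, $\sigma$, $a$ and the $f_i$. It is defined by the relations of $K$, the relations of $H_1$, the relations that $f_i'$ and $f_i''$ commute with the generators of $H_1$, and
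$$\sigma^{-1}f_i'\sigma=f_i'f_i,\qquad\sigma^{-1}f_i''\sigma=f_i''.$$
Apart from the relators in $N'$, these are finitely many. For $w\in N'$ the equation $w(f')=w(f'')$ holds in $K$. Conjugating it by $\sigma$ gives $w(f')w(f)=w(f'')$, and so $w(f)=1$. Thus the relators in $N'$ are redundant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $H_3$ be the group from Proposition \ref{Prop:FP}. Put $G=H_3\times\ZZ$, with the pull-back of a cocycle representing $c$. Then $A_t(G)=A_t(H_3)\otimes C(\TT)$. So for $i=0,1$ the group $\K_i(A_t(G))$ contains $\K_1(A_t(H_3))$ as a direct summand. It is countable, because $A_t(G)$ is separable.

Given $I$, choose $k$ and $t_0\in100^{-k}\ZZ$ with $[t_0,t_0+100^{-k}]\subseteq I$. For a countable abelian group $\mathcal A$ consider the family of sets
$$\mathcal D(\mathcal A)=\big\{\{n>k\mid\xi\in\ell_n\mathcal A\}\ \big|\ \xi\in\mathcal A\big\}.$$
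It is countable and depends only on the isomorphism class of $\mathcal A$. By Theorem \ref{Thm:Countable} and admissibility, $J\in\mathcal D(\K_i(A_{t_J}(G)))$ for every $J\subseteq\{k+1,k+2,\dots\}$. Hence each isomorphism class is attained by $\K_i(A_{t_J}(G))$ for only countably many $J$. There are $2^{\aleph_0}$ sets $J$ and every $t_J$ lies in $I$, so $2^{\aleph_0}$ isomorphism classes occur.
\end{proof}

\end{document}
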